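# Optimal viscosity bounds for silicate melts from oscillatory data

Claude

*Autonomous unpublished manuscript*

## Abstract

The steady viscosity of a silicate melt is hard to measure at high stress, and it has been estimated from oscillatory data with the Cox–Merz rule. Here that rule is replaced by a proven relation, valid for a heterogeneous Maxwell melt with any microstructure and any relaxation spectrum. A Legendre transform of the linear response gives one master curve for shear and extension. If the local strength is finite, the steady viscosity cannot exceed this curve, and no better bound follows from the same data. If the stress concentration is bounded, a shifted copy of the curve is a lower bound. For isotropic melts with a thinning flow potential, the Trouton ratio at equal von Mises rate lies between 3/2 and 6. This excludes the proposed pair of onset Deborah numbers, 0.7 in shear and 0.003 in extension.

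## 1 Introduction

Magma ascent, glass pressing and fibre drawing all take silicate melts beyond their Newtonian range. The thinning that follows has been measured by several techniques and described by fitted flow laws [1–4]. Small oscillations are much easier to control than fast steady flows, so a reliable conversion from the first to the second would be valuable.

Christiansen [5] made this conversion with the Cox–Merz rule [6]. With zero-shear viscosity $\eta_0$ and glassy modulus $G$, he proposed

$$
\eta(\dot\gamma)=\frac{\eta_0}{\big[1+(\eta_0\dot\gamma/0.7G)^2\big]^{0.48}},\qquad
\eta_E(\dot\epsilon)=\frac{3\eta_0}{\big[1+(\eta_0\dot\epsilon/0.003G)^2\big]^{0.48}}. \tag{1}
$$

The first expression was fitted to oscillatory data and the second to fibre elongation data. The gap between the two onsets was attributed to stronger alignment in extension.

Relations of Cox–Merz type have been derived for integral models with a prescribed damping function [7,8], and examined in a mean-field trap model [9]. Thinning has also been tied to stored elastic energy [10,11], and predicted from equilibrium quantities by a mesoscopic model [12]. Each of these works fixes a nonlinear mechanism. The theory of heterogeneous viscoelasticity [13] treats the melt as a continuum of Maxwell regions, but it is linear.

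This study adds an unspecified nonlinear flow to such a continuum and determines what the oscillatory data imply. The method is the linear comparison principle of Ponte Castañeda [14], in the second-moment form of Suquet [15]. That principle normally requires information on the microstructure. The new step is to use the melt itself, at a real Laplace frequency, as the comparison medium, so that the microstructure is replaced by a measured function. To my knowledge, the resulting bounds and their optimality for every spectrum are new. No measurements or simulations are reported.

## 2 Analysis of the linear response

### 2.1 The melt

The melt is incompressible, isothermal and free of inertia. Elastic strains are small, and convection of the stress and of the microstructure is neglected. Let $\sigma$ be the stress deviator and $\Gamma=\nabla v+\nabla v^T$ the strain rate. Tensors carry the product $a\cdot b=\frac12a_{ij}b_{ij}$, so in simple shear $|\sigma|$ is the shear stress and $|\Gamma|$ the shear rate.

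Fields are defined on a periodic cell, with average $\langle\,\cdot\,\rangle$. A compatible strain rate is a constant plus an element of $\mathcal C$, the $L^2$ closure of the strain rates of periodic divergence-free velocities. Let $\mathcal S$ be the space of mean-zero deviator fields orthogonal to $\mathcal C$. These are the stress fluctuations in equilibrium with some pressure. For any equilibrated $\tau$ and compatible $\Gamma$, orthogonality gives $\langle\tau\cdot\Gamma\rangle=\langle\tau\rangle\cdot\langle\Gamma\rangle$.

The local law is

$$
\Gamma=\frac{\dot\sigma}{G}+A(x)\sigma+P. \tag{2}
$$

The local fluidity $A(x)$ is symmetric, bounded and uniformly positive definite, and otherwise arbitrary. The nonlinear flow $P$ does not contribute to the linear response, and it may depend on position and history.

A mean stress $\Sigma e$ is applied, with $\Sigma>0$ and $|e|=1$. The rate and viscosity are $\dot\gamma=e\cdot\langle\Gamma\rangle$ and $\eta=\Sigma/\dot\gamma$. A *steady flow* is a statistically stationary solution of (2) with $\dot\sigma$ and $P$ square integrable. This includes time-independent and serrated flows, and the brackets include the statistical average.

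Multiply (2) by $\sigma$, or by a fixed field $\tau\in\Sigma'e+\mathcal S$. The elastic term averages to zero by stationarity, so

$$
\Sigma\dot\gamma=\langle\sigma\cdot A\sigma\rangle+\langle\sigma\cdot P\rangle,\qquad
\Sigma'\dot\gamma=\langle\tau\cdot A\sigma\rangle+\langle\tau\cdot P\rangle. \tag{3}
$$

### 2.2 The measured function

Put $P=0$ and apply the mean stress $e\exp(st)$. The stress amplitude $\sigma_s\in e+\mathcal S$ is the field for which $(A+s/G)\sigma_s$ is compatible. For $s\ge0$ this is the Euler equation of a strictly convex problem, and the amplitude of the rate is

$$
\phi(s)=\min_{\tau\in e+\mathcal S}\Big\{\langle\tau\cdot A\tau\rangle+\frac sG\langle|\tau|^2\rangle\Big\}. \tag{4}
$$

This function is measurable. In oscillation, $\phi(i\omega)=1/\eta^*=i\omega(J'-iJ'')$. In terms of the creep compliance, $\phi(s)=s^2\int_0^\infty J(t)\exp(-st)\,dt$.

The usual spectral argument for composites [16] gives its form. Let $\Pi$ be the projection on $\mathcal S$, and put $C=\Pi A\Pi$ and $b=\Pi Ae$. Then $\sigma_s=e-(C+s/G)^{-1}b$ and

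$$
\phi(s)=\langle e\cdot Ae\rangle+s/G-\langle b\cdot(C+s/G)^{-1}b\rangle .
$$

Let $\mu$ be the spectral measure of $GC$ in the vector $b$, and put $d\nu=(G/\lambda)\,d\mu$. It follows that

$$
\phi(s)=\frac1{\eta_0}+\frac sG+\int\frac{s}{s+\lambda}\,d\nu(\lambda). \tag{5}
$$

The measure $\nu$ is the retardation spectrum. It is finite and has compact support in $(0,\infty)$. The same formulas give

$$
N(s):=\langle|\sigma_s|^2\rangle=G\phi'(s)=1+G\int\frac{\lambda\,d\nu}{(s+\lambda)^2}, \tag{6}
$$

$$
D(s):=\langle\sigma_s\cdot A\sigma_s\rangle=\phi(s)-s\phi'(s)=\frac1{\eta_0}+\int\frac{s^2\,d\nu}{(s+\lambda)^2}. \tag{7}
$$

As $s$ runs from $0$ to $\infty$, $N$ decreases from $R=GJ_e^0$ to 1, where $J_e^0$ is the recoverable compliance. Meanwhile $D$ increases from $1/\eta_0$ to $a=\langle e\cdot Ae\rangle$, and $\sigma_s$ tends to $\sigma_\infty=e$. Exact relations of this kind for Maxwell composites are given in [17].

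### 2.3 The master curve

Define

$$
H(z)=\begin{cases}
\eta_0, & z\le 1/(\eta_0\sqrt R),\\[2pt]
1/D(s), & z=D(s)/\sqrt{N(s)},\quad 0<s<\infty,\\[2pt]
1/z, & z\ge a .
\end{cases} \tag{8}
$$

The function $H$ depends only on the linear data. It is continuous and nonincreasing, and $zH(z)$ is nondecreasing. If $\nu=0$, the middle branch reduces to a point.

**Lemma.** *Let $g,Y>0$, and consider the fields $\tau\in\Sigma e+\mathcal S$, with $\Sigma>0$, that satisfy*

$$
\langle|\tau|^2\rangle\le Y^2,\qquad \langle\tau\cdot A\tau\rangle\le\Sigma g .
$$

*The largest possible $\Sigma$ is $gH(g/Y)$. It is attained by a multiple of $\sigma_s$ for some $s\in[0,\infty]$.*

*Proof.* Put $z=g/Y$. Inserting $\tau/\Sigma$ in (4) gives, for all $s\ge0$,

$$
\frac g\Sigma\ \ge\ \phi(s)-\frac{sY^2}{G\Sigma^2}\ =\ D(s)+\frac sG\Big(N(s)-\frac{Y^2}{\Sigma^2}\Big). \tag{9}
$$

The choice $s=0$ gives $\Sigma/g\le\eta_0$. Also $\Sigma\le Y$, which gives $\Sigma/g\le1/z$. This settles the two outer branches.

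On the middle branch, take $s$ with $z=D(s)/\sqrt{N(s)}$ and suppose that $\Sigma/g>1/D(s)$. Then $\Sigma>Y/\sqrt{N(s)}$, so the last bracket in (9) is positive. Hence $g/\Sigma\ge D(s)$, a contradiction.

For attainment, take $\tau=gH(z)\sigma_s$. On the middle branch, (6) and (7) make both constraints equalities. On the first branch, take $s=0$ and use $z^2\eta_0^2R\le1$. On the last, take $s=\infty$ and use $a\le z$. ∎

## 3 A non-Newtonian shear viscosity law for silicates

### 3.1 The upper bound

Only two properties of the nonlinear flow are needed. It must dissipate energy, and the local stress must be limited by a strength $\sigma_Y$:

$$
\sigma\cdot P\ge0,\qquad |\sigma|\le\sigma_Y. \tag{A}
$$

**Theorem 1.** *Every steady flow satisfying (A) obeys*

$$
\frac1\eta\ \ge\ \Lambda\Big(\frac{\sigma_Y}{\Sigma}\Big),\qquad
\Lambda(k):=\sup_{s\ge0}\Big\{\phi(s)-\frac{k^2s}{G}\Big\}. \tag{10}
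$$

*In terms of the rate,*

$$
\eta\le H(\dot\gamma/\sigma_Y). \tag{11}
$$

*Proof.* Let $m\in\Sigma e+\mathcal S$ be the statistical mean of $\sigma$. Jensen's inequality, (3) and (A) give

$$
\langle|m|^2\rangle\le\sigma_Y^2,\qquad \langle m\cdot Am\rangle\le\langle\sigma\cdot A\sigma\rangle\le\Sigma\dot\gamma .
$$

In particular $\dot\gamma>0$. Apply (9) and the Lemma with $g=\dot\gamma$ and $Y=\sigma_Y$. ∎

The expression maximised in (10) is concave in $s$, with derivative $(N(s)-k^2)/G$. For $k>1$, therefore,

$$
\Lambda(k)=D(s_*),\quad\text{where } N(s_*)=k^2 \text{ if } k^2<R,\quad s_*=0 \text{ if } k^2\ge R. \tag{12}
$$

The Cox–Merz rule reads the linear data at the frequency $\dot\gamma$. The bound reads them where the root mean square local stress reaches the strength.

By (8) and (11), the viscosity is below $\eta_0$ as soon as the Deborah number satisfies

$$
De=\frac{\eta_0\dot\gamma}{G}>\frac{\sigma_Y}{G\sqrt{GJ_e^0}}. \tag{13}
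$$

### 3.2 The lower bound

A lower bound requires that the nonlinear flow be weak at small stress. Suppose that, for some $\sigma_1>0$ and $\delta\ge0$,

$$
P\cdot(\tau-\sigma)\le\delta\,\tau\cdot A\tau\qquad\text{whenever }|\tau|\le\sigma_1. \tag{B}
$$

This holds with $\delta=0$ for any monotone flow rule that admits $P=0$ throughout $|\sigma|\le\sigma_1$. An example is the von Mises rule, for which $|\sigma|\le\sigma_Y$, $\sigma\cdot P=\sigma_Y|P|$ and $\sigma_1=\sigma_Y$.

It also holds for Eyring flow with scalar $A$. There $P=A\sigma_1(\sinh u-u)\,\sigma/|\sigma|$, with $u=|\sigma|/\sigma_1$. For $t=|\tau|/\sigma_1\le1$, the left side of (B) is at most $A\sigma_1^2(\sinh u-u)(t-u)$. This is positive only for $u<t$, where

$$
(\sinh u-u)(t-u)\le0.176\,u^3(t-u)\le0.176\cdot\tfrac{27}{256}\,t^4\le0.02\,t^2 .
$$

Thus $\delta=0.02$ suffices.

Define the stress concentration factor of the linear problem by

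$$
K=\sup_{0\le s\le\infty}\frac{\|\sigma_s\|_{L^\infty}}{\sqrt{N(s)}}\ \ge1 .
$$

**Theorem 2.** *If $K<\infty$, every steady flow satisfying (B) obeys*

$$
\eta\ \ge\ \frac{H(2K\dot\gamma/\sigma_1)}{1+4\delta}. \tag{14}
$$

*For the von Mises rule, in particular,*

$$
H(2K\dot\gamma/\sigma_Y)\ \le\ \eta\ \le\ H(\dot\gamma/\sigma_Y). \tag{15}
$$

*Proof.* Taking $\tau=0$ in (B) gives $\sigma\cdot P\ge0$, so $\dot\gamma>0$ by (3). Put $g=2\dot\gamma/(1+4\delta)$ and $Y=\sigma_1/K$. The Lemma supplies a field $\tau=\Sigma'\sigma_s$ with

$$
\Sigma'=gH(g/Y),\qquad |\tau|\le KY=\sigma_1,\qquad \langle\tau\cdot A\tau\rangle\le\Sigma'g .
$$

Since $A$ is positive, $(\tau-\sigma)\cdot A\sigma\le\frac14\tau\cdot A\tau$. Subtracting the two identities (3) and using (B) gives

$$
(\Sigma'-\Sigma)\dot\gamma\le(\tfrac14+\delta)\langle\tau\cdot A\tau\rangle\le\tfrac12\Sigma'\dot\gamma .
$$

Hence $\Sigma\ge\Sigma'/2$. Since $g\le2\dot\gamma$ and $H$ is nonincreasing, (14) follows. ∎

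In (15), the oscillatory data locate the whole flow curve to within a factor $2K$ along the rate axis, however broad the spectrum is.

### 3.3 The upper bound cannot be improved

**Theorem 3.** *Take any $\phi$ of the form (5), any stress $0<\Sigma<\sigma_Y$, and any $\eta>0$ with $1/\eta>\Lambda(\sigma_Y/\Sigma)$. There is a layered medium with linear shear response $\phi$ that has a time-independent flow of viscosity $\eta$ at the stress $\Sigma$. Its nonlinear flow is perfectly plastic, obeys normality and satisfies (A).*

*Proof.* Let $e$ have the components $e_{12}=e_{21}=1$, and let $f$ have $f_{13}=f_{31}=1$, all other components being zero. Any stress $e+y(x_2)f$ is in equilibrium, and any strain rate $g(x_2)e$ is compatible.

Put $k=\sigma_Y/\Sigma$, take $s_*$ from (12), and set $r^2=N(s_*)-1$. If $\nu\ne0$, equation (6) shows that

$$
dp(\lambda)=\frac{G\lambda\,d\nu(\lambda)}{r^2(\lambda+s_*)^2}
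$$

is a probability measure. Choose $\lambda(x_2)$ with this distribution on each half of the period. If $\nu=0$, then $r=0$ and any positive constant $\lambda$ will do.

On the span of $e$ and $f$, set

$$
A=\begin{pmatrix}\dfrac1{\eta_0}+\dfrac{G\beta^2}{\lambda}&\beta\\[8pt]\beta&\dfrac\lambda G\end{pmatrix},\qquad
\beta=\pm\frac{r(\lambda+s_*)}{G},
$$

with opposite signs on the two halves. On the orthogonal complement, set $A=1/\eta_0$. The displayed block has determinant $\lambda/(G\eta_0)$, so $A$ is bounded and uniformly positive definite.

The field

$$
\sigma_s=e\mp r\,\frac{\lambda+s_*}{\lambda+s}\,f
$$

has mean $e$, and $(A+s/G)\sigma_s$ has no component along $f$. It therefore solves the linear problem. The resulting response is

$$
\frac1{\eta_0}+\frac sG+\Big\langle\frac{G\beta^2}{\lambda}\,\frac{s}{s+\lambda}\Big\rangle ,
$$

which equals $\phi(s)$ by the choice of $p$.

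At $s=s_*$ the stress has uniform magnitude. The field $\sigma=\Sigma\sigma_{s_*}=\Sigma(e\mp rf)$ satisfies, in every layer,

$$
|\sigma|^2=\Sigma^2N(s_*)\le\sigma_Y^2,\qquad \sigma\cdot e=\Sigma .
$$

Put $h=1/\eta-\Lambda(k)>0$ and

$$
P=\frac{s_*}{G}\,\sigma+\Sigma\Big(h-\frac{s_*N(s_*)}{G}\Big)e .
$$

Then $A\sigma+P$ differs from $(A+s_*/G)\sigma$ by a constant, so it is compatible. Moreover $\sigma\cdot P=h\Sigma^2$ everywhere. By (3) and (12), $\dot\gamma/\Sigma=D(s_*)+h=1/\eta$.

Finally, choose the local elastic domain

$$
\{\tau:\ |\tau|\le\sigma_Y,\ |\tau\cdot P(x)|\le h\Sigma^2\}.
$$

It is convex and symmetric, and it contains a fixed ball about zero, so the linear response is unaffected. The stress $\sigma$ lies on its boundary, with $P$ as an outward normal. ∎

At each stress below $\sigma_Y$, the viscosities compatible with the linear data and (A) thus fill the interval from 0 to $1/\Lambda$, except possibly its endpoints. No equality of Cox–Merz type can hold in this class, and a lower bound needs a further condition such as (B).

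The threshold (13) is attained even with the von Mises rule. The layered medium with $s_*=0$ has $|\sigma|=\Sigma\sqrt R$ everywhere, so it stays Newtonian up to $\Sigma=\sigma_Y/\sqrt R$.

### 3.4 Heterogeneity with a finite lifetime

In a liquid, slow regions do not stay slow. Let therefore $A=A_{j(t)}(x)$, where $j(t)$ is a stationary Markov chain on finitely many patterns. Its generator $L$ obeys detailed balance, and its jump rates do not depend on the stress history. The function $H$ is still computed from the measured linear response, which now includes the renewal.

**Theorem 4.** *With the von Mises rule, every steady flow of this melt obeys*

$$
\tfrac14H(K\dot\gamma/\sigma_Y)\ \le\ \eta\ \le\ 2H(2\dot\gamma/\sigma_Y). \tag{16}
$$

*The lower bound assumes $K<\infty$, where the maximum stress in $K$ is taken over all patterns and $\sigma_s$ is the linear stress conditioned on the pattern.*

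*Proof.* Let $m_j$ be the mean of $\sigma$ conditional on $j(t)=j$. For any fixed family of fields $\tau_j$, the Markov property gives

$$
\frac{d}{dt}\langle\tau\cdot\sigma\rangle=\langle\tau\cdot\dot\sigma\rangle+\langle L\tau\cdot m\rangle. \tag{17}
$$

By detailed balance, $-L$ is symmetric and nonnegative for the stationary weights. Hence $\mathcal A=A-L/G$ is bounded, symmetric and positive definite.

When $P=0$, equations (2) and (17) show that the conditional mean strain rate is $\dot m/G+\mathcal Am$. The derivation of (4)–(8) and the Lemma uses only these three properties of the operator. It therefore applies with $\mathcal A$ in place of $A$, acting on families $\tau_j$.

In a steady flow the left side of (17) vanishes. For $\tau_j\in\Sigma'e+\mathcal S$ we obtain

$$
\Sigma'\dot\gamma=\langle\tau\cdot\mathcal Am\rangle+\langle\tau\cdot P\rangle. \tag{18}
$$

The first identity in (3) is unchanged and gives $\sigma_Y\langle|P|\rangle\le\Sigma\dot\gamma$. Thus $|\langle\tau\cdot P\rangle|\le\Sigma\dot\gamma$ whenever $|\tau|\le\sigma_Y$.

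Taking $\tau=m$ in (18) gives $\langle m\cdot\mathcal Am\rangle\le2\Sigma\dot\gamma$. The Lemma with $g=2\dot\gamma$ and $Y=\sigma_Y$ proves the upper bound.

For the lower bound, take the extremal field $\tau$ of the Lemma for $g=\dot\gamma$ and $Y=\sigma_Y/K$. It has $|\tau|\le\sigma_Y$ and $\Sigma'=\dot\gamma H(K\dot\gamma/\sigma_Y)$. The Cauchy–Schwarz inequality in (18) gives $\Sigma'\le\sqrt{2\Sigma\Sigma'}+\Sigma$. This is impossible if $\Sigma\le\Sigma'/4$. ∎

### 3.5 Explicit forms

**A one-parameter law.** A standard description of supercooled liquids is that of Barlow, Erginsav and Lamb [18]:

$$
\phi=\frac{(1+u)^2}{\eta_0},\qquad u=\sqrt{s\eta_0/G}.
$$

It has $d\nu\propto\lambda^{-1/2}d\lambda$. It is treated here as the limit of spectra truncated to $[1/n,n]$, for which $N$ and $D$ converge at each $s>0$. Equations (6) and (7) give $N=1+1/u$ and $D=(1+u)/\eta_0$. Eliminating $u$ yields

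$$
\frac1\Lambda=\eta_0\Big(1-\frac{\Sigma^2}{\sigma_Y^2}\Big),\qquad
H\Big(\frac{\dot\gamma}{\sigma_Y}\Big)=\frac{2\eta_0}{1+\sqrt{1+(2\eta_0\dot\gamma/\sigma_Y)^2}}. \tag{19}
$$

For a given strength, $\eta_0$ is the only parameter, as in (1). The shape is now derived from the spectrum. Its asymptotes are those of a Carreau law with exponent $1/2$ and onset $De=\sigma_Y/G$.

**A single frequency.** Suppose that only $\eta_0$, $G$ and the compliances at one frequency $\omega$ are known. Put

$$
j'=J'-\frac1G,\qquad j''=J''-\frac1{\omega\eta_0},
$$

which are positive unless $\nu=0$. Under (A),

$$
\frac1\eta\ \ge\ \frac1{\eta_0}+\frac{\omega}{j''}\left[\sqrt{j'^2+j''^2}-\sqrt{\frac{j'}{G}\Big(\frac{\sigma_Y^2}{\Sigma^2}-1\Big)}\right]_+^2, \tag{20}
$$

where $[x]_+=\max(x,0)$.

To prove this, put $d\rho=d\nu/(\lambda^2+\omega^2)$. By (5), $j'=\int\lambda\,d\rho$ and $j''=\omega\int d\rho$. The function $(\lambda^2+\omega^2)/(s+\lambda)$ is convex in $\lambda$, so Jensen's inequality gives

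$$
\int\frac{s\,d\nu}{s+\lambda}\ge\frac{\bar\nu s}{s+\bar\lambda},\qquad
\bar\lambda=\frac{\omega j'}{j''},\qquad \bar\nu=\frac{\omega(j'^2+j''^2)}{j''}.
$$

For this single mode, the supremum in (10) equals

$$
\frac1{\eta_0}+\Big[\sqrt{\bar\nu}-\sqrt{(k^2-1)\bar\lambda/G}\Big]_+^2 ,
$$

which is (20). The single mode reproduces $j'$ and $j''$. By Theorem 3, (20) is therefore the best bound from these data.

## 4 Extensional viscosity

Theorems 1, 2 and 4 hold for every direction $e$. In uniaxial extension, $e=\mathrm{diag}(2,-1,-1)/\sqrt3$, the tensile stress is $\sqrt3\,\Sigma$, and $\dot\gamma=\sqrt3\,\dot\epsilon$. An isotropic melt has the same $\phi$ in all directions. Under the hypotheses of Theorems 1 and 2, with $K$ evaluated for extension,

$$
\frac{3}{1+4\delta}\,H\Big(\frac{2\sqrt3K\dot\epsilon}{\sigma_1}\Big)\ \le\ \eta_E\ \le\ 3H\Big(\frac{\sqrt3\,\dot\epsilon}{\sigma_Y}\Big). \tag{21}
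$$

Extension thus needs no separate master curve.

The two flows can also be compared without knowing $K$ or the strength. Suppose the time-independent local law has a potential, $\sigma\in\partial w(x,\Gamma)$. Assume that $w$ is convex and even in $\Gamma$, with $0\le w\le\text{const}\cdot|\Gamma|^2$. Assume also that it is thinning, meaning that $w(x,t\Gamma)$ is concave in $t^2$. The Eyring and von Mises laws with scalar $A(x)$ are examples. The mean stress is then a subgradient of

$$
W(\bar\Gamma)=\inf_{\Gamma'\in\mathcal C}\langle w(x,\bar\Gamma+\Gamma')\rangle .
$$

**Theorem 5.** *If $W$ is isotropic and not identically zero, then at every rate*

$$
\frac32\ \le\ \frac{\eta_E(\dot\epsilon)}{\eta(\sqrt3\,\dot\epsilon)}\ \le\ 6. \tag{22}
$$

*Proof.* The function $W$ is convex and even. Replacing $\Gamma'$ by $t\Gamma'$ shows that $W(t\bar\Gamma)$ is an infimum of concave functions of $t^2$, so it too is concave in $t^2$.

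Let $W_s(g)$ and $W_u(g)$ be the values of $W$ at $g\,\mathrm{diag}(1,0,-1)$ and at $g\,\mathrm{diag}(2,-1,-1)/\sqrt3$. Each is convex in $g$ and concave in $g^2$, and hence differentiable. Its derivative, $S_s$ or $S_u$, is nondecreasing, and $S(g)/g$ is nonincreasing. Splitting $\int S$ at $g$ gives, for either function,

$$
W(3g/2)\ge gS(g),\qquad W(\sqrt3\,g)\le2gS(g). \tag{23}
$$

Next, use the identities

$$
\mathrm{diag}(2,-1,-1)=\mathrm{diag}(1,-1,0)+\mathrm{diag}(1,0,-1),
$$

$$
3\,\mathrm{diag}(1,0,-1)=\mathrm{diag}(2,-1,-1)-\mathrm{diag}(-1,-1,2).
$$

With convexity, evenness and isotropy, they give

$$
W_u(g)\le W_s(2g/\sqrt3),\qquad W_s(g)\le W_u(2g/\sqrt3).
$$

This step is the classical comparison of isotropic yield surfaces [19]. Applying it at $3g/2$ and using (23),

$$
gS_s(g)\le W_s(3g/2)\le W_u(\sqrt3\,g)\le2gS_u(g).
$$

The same holds with the indices exchanged. Since $\eta=S_s(g)/g$ and $\eta_E=3S_u(g)/g$ at $g=\sqrt3\,\dot\epsilon$, (22) follows. ∎

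For the two laws in (1), the ratio in (22) drops below $3/2$ at $\eta_0\dot\epsilon/G\approx0.0054$. At high rates it tends to

$$
3\,(0.003\sqrt3/0.7)^{0.96}\approx0.027 .
$$

They cannot both be steady viscosities of a melt covered by Theorem 5. If the extensional law in (1) is accepted, the steady shear viscosity must lie within a factor of two of

$$
\eta_0\big[1+(\eta_0\dot\gamma/0.0052G)^2\big]^{-0.48}.
$$

Exact shear–extension equivalences have recently been obtained for models with a single conformation tensor [20,21]. Theorem 5 gives an inequality instead, and it allows any heterogeneous microstructure with an isotropic overall potential.

## 5 Discussion and conclusions

The two fitted laws (1) have been replaced by one curve $H$, computed from the linear response. Under (A), it is the best possible upper bound on the steady viscosity for every spectrum. With bounded stress concentration and condition (B), a shifted copy bounds the viscosity from below. For the von Mises rule, both conclusions survive renewal of the heterogeneity, up to absolute constants.

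The two Deborah numbers of [5] have different origins. Equation (5) gives $\mathrm{Re}\,\phi(i\omega)\ge1/\eta_0$ and $\mathrm{Im}\,\phi(i\omega)\ge\omega/G$. Hence $|\eta^*|$ must have left its plateau by $\omega\approx G/\eta_0$, whatever the strength. The value 0.7 describes this linear crossover. Read as a steady law, the first expression in (1) would require a shear stress of $0.5G$ at its onset, or 12.5 GPa for $G=25$ GPa.

The steady onset is limited instead by the yield strain $\sigma_Y/G$, reduced by the factor $\sqrt{GJ_e^0}$. A slope near $-1$ in the thinning range is to be expected for all compositions, because $zH(z)\to1$ for every spectrum.

The results are conditional on the model (2). Viscous heating, fracture and stress-dependent renewal are not covered. The extremal media of Theorem 3 are anisotropic and depend on the applied stress, and it remains open whether isotropy permits a smaller upper bound. The constants in Theorems 2, 4 and 5 are not claimed to be optimal.

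The strength and the concentration factor are additional material properties, and (19) has not been tested against data here. A direct test would measure the creep function and the isothermal flow curve of the same melt, and compare the latter with $H$ after a shift of the rate axis.
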